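\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{pf}[1][Proof]{\noindent{\sc #1}.\ }{\par\noindent$\square$\par\medskip}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title{On the rate of asymptotic partial exchangeability of\\
partially conditionally identically distributed sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fortini, Petrone and Sporysheva proved that partially conditionally identically distributed (c.i.d.) sequences are asymptotically partially exchangeable. Their theorem gives weak convergence, without a rate, for a fixed number of observations. We determine on which windows of consecutive times, of any position and length, partial exchangeability holds approximately in total variation. For $p$ sequences with $q$ states, the windows where the error is at least $\eps$ form a family whose \emph{capacity}, an explicit series, is at most $5p\log q/(2\eps^2)$. For small $\eps$ and windows of length at least three, this is the only restriction, up to a universal constant. It follows that windows of nondecreasing length $k_n$, placed at time $n$, are always approximately partially exchangeable for most $n$ if and only if $k_n=O(\sqrt n)$. On a Polish space this square root law holds in a coupling distance with no further assumption, and we characterize the marginal laws that ensure it in total variation. For almost c.i.d. sequences, the exact threshold is $\sqrt{n/\log n}$.
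\end{abstract}

\section{Introduction.}

Exchangeability and partial exchangeability are the symmetries that connect prediction with inference in Bayesian statistics. Many predictive rules of current interest do not have them, and are only required to be martingales; see \citet{FHW}. The observations are then \emph{conditionally identically distributed} (c.i.d.), a notion that originates in \citet{Kal} and is developed by \citet{BPR04}. Such sequences recover exchangeability in the limit.

For several interacting experiments, \citet*{FPS} introduce \emph{partially c.i.d.} arrays. Their main limit theorem (Theorem 4.3 there) states that the array obtained by deleting the first $n$ rows converges in distribution to a partially exchangeable array. For a single sequence, the martingale assumption has since been relaxed. \citet{BC25,BC26} obtain asymptotic exchangeability for \emph{almost c.i.d.} sequences, and \citet{LPR}, improving a lemma of \citet{Ald}, obtain it whenever the predictive distributions converge weakly in probability. Convergence of the one-step predictive distributions in total variation is studied by \citet{BPR13}.

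These results concern a fixed number of future observations. \citet{DLPR} stress that asymptotic exchangeability is a weak property, and remark that total variation convergence of the entire future is probably too much to ask. This leaves a natural question: how many consecutive observations can be treated as partially exchangeable, starting from which times, and with what error? The aim of this paper is to answer it.

We call a finite interval of times a \emph{window}, and we measure a family $\W$ of windows by
\[
\cp(\W)=\sum_{m\geq1}\max\{|W|^{-2}: m\in W\in\W\}.
\]
For an array with $p$ columns and $q$ states, we show that the windows at total variation distance at least $\eps$ from partial exchangeability have capacity at most $5p\log q/(2\eps^2)$ (Theorem \ref{th:upper}). Conversely, for small $\eps$, \emph{every} family of windows of length at least three that satisfies this bound, with a smaller universal constant, consists of such windows for a suitable array (Theorem \ref{th:lower}). The worst average error over the first $N$ windows of length $k\geq3$ is therefore of order $\min\{1,k\sqrt{p\log q/N}\}$, uniformly in all four parameters.

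For windows of nondecreasing length $k_n$ placed at time $n$, we obtain three exact criteria. The error tends to zero for every array if and only if $k_n$ is bounded. It does so on average if and only if $k_n=O(\sqrt n)$, and along a subsequence if and only if $\sum k_n^{-2}=\infty$. The positive results use less than the partially c.i.d. property, and they imply the theorem of \citet{FPS} on every Polish space. The exact martingale property matters: for almost c.i.d. sequences, the threshold $\sqrt n$ becomes $\sqrt{n/\log n}$.

Our upper bounds rest on a known idea, the telescoping of conditional entropies. \citet{Ney} uses it to bound the variation of a martingale of probability measures, and proves that his bound has the right order. \citet{BGK}, who trace the argument to quantum information theory, use it to prove a finite de Finetti theorem. For $k$ out of $N$ exchangeable variables, it gives an error of order $k\sqrt{\log q/N}$, whereas the correct order for fixed $q$ is $k/N$ \citep{DF}. We find that the entropy method is sharp in the c.i.d. setting. The extremal arrays are built from the time-dependent P\'olya urns of \citet{Pem}. We do not attempt to optimize numerical constants.

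Section \ref{sec:def} contains the definitions. The upper bounds are proved in Section \ref{sec:upper} and their converses in Section \ref{sec:lower}. Growing windows and general state spaces are treated in Sections \ref{sec:grow} and \ref{sec:general}. Two proofs are deferred to the Appendix.

\section{Partially c.i.d. sequences, windows and capacity.}\label{sec:def}

Let $[X_{n,i}]_{n\geq1;\,i=1,\dots,p}$ take values in a Polish space $\X$ and be adapted to a filtration $\G=(\G_n)_{n\geq0}$. With countably many columns, our results apply to each finite set of them. Following \citet{FPS}, the array is \emph{partially $\G$-c.i.d.} if, for all $n\geq0$ and $i$, the variables $X_{m,i}$, $m>n$, have the same conditional law given $\G_n\vee\sigma(X_{n+1,j}:j\neq i)$. For $p=1$ this is the c.i.d. property. We need only the following consequence of it.

\begin{defn}
The array is \emph{sequentially $\G$-c.i.d.} if, for all $n\geq0$ and $i$, the variables $X_{m,i}$, $m>n$, have the same conditional law given $\G_{n,i}=\G_n\vee\sigma(X_{n+1,j}:j<i)$.
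\end{defn}
This condition is strictly weaker: take independent fair signs $X_{n,1}$ and let $X_{n,2}=X_{1,1}$ for all $n$.

In a sequentially $\G$-c.i.d. array, column $i$ is c.i.d. with respect to $(\G_{n,i})_{n\geq0}$. By \citet{BPR04}, there is a $\G_\infty$-measurable random probability measure $\alpha_i$, the \emph{directing measure}, such that
\begin{equation}\label{eq:direct}
\bP[X_{m,i}\in\cdot\mid\G_{n,i}]=\E[\alpha_i\mid\G_{n,i}],\qquad m>n.
\end{equation}
We write $Q_{n,i}=\E[\alpha_i\mid\G_n]$ for the predictive distribution of column $i$, and $\nu_i$ for its marginal law.

We use the total variation distance $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$, the relative entropy $D(\mu\|\nu)$, and the Shannon entropy $H(\nu)$, which is infinite if $\nu$ is not discrete. Logarithms are natural. Relative entropy is convex, and it satisfies the chain rule and Pinsker's inequality $2\|\mu-\nu\|^2\leq D(\mu\|\nu)$. It is also the increasing limit of its values on any refining sequence of finite partitions that generates the $\sigma$-field; see \citet{Gray}.

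For a window $W=\{n+1,\dots,n+k\}$, let $\mathbf X_W=[X_{m,i}]_{m\in W;\,i\leq p}$ and
\[
P_W=\bP[\mathbf X_W\in\cdot\mid\G_n],\qquad
\Pi_W=Q_{n,1}^k\times\dots\times Q_{n,p}^k,\qquad
\Delta(W)=\E\|P_W-\Pi_W\|.
\]
Let $d(W)$ be the total variation distance from the law of $\mathbf X_W$ to the set of laws that are invariant under permutations of the rows. Notice that $d(W)$ is nondecreasing in $W$. Since $\E[\Pi_W]$ is the law of $k$ rows of an infinite partially exchangeable array, the distance of $\mathbf X_W$ from partial exchangeability lies between $d(W)$ and $\Delta(W)$. We shall bound $\Delta$ from above and $d$ from below.

The capacity is defined as in the Introduction, with $\max\emptyset=0$. It is monotone and countably subadditive. A Vitali covering argument relates it to disjoint subfamilies.

\begin{lemma}\label{lem:cover}
Every nonempty family $\W$ contains disjoint windows $W_j$ such that the function
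$\rho(m)=\min_j\max\{|W_j|,\,1+\operatorname{dist}(m,W_j)\}$
satisfies $\rho(m)\leq|W|$ whenever $m\in W\in\W$, and
\begin{equation}\label{eq:cover}
\sum_j\frac1{|W_j|}\leq\cp(\W)\leq\sum_{m\geq1}\frac1{\rho(m)^2}\leq5\sum_j\frac1{|W_j|}.
\end{equation}
Moreover, $|\rho(m+1)-\rho(m)|\leq1$ for all $m$.
\end{lemma}

\begin{pf}
For $k=1,2,\dots$ in turn, select a maximal disjoint collection among the windows of $\W$ of length $k$ that avoid those already selected. Each $W\in\W$ then meets a selected $W_j$ with $|W_j|\leq|W|$. Hence $\rho\leq|W|$ on $W$, which gives the middle inequality. The first inequality follows from disjointness. For the last, a window $W_j$ of length $k$ satisfies
\[
\sum_m\max\{k,1+\operatorname{dist}(m,W_j)\}^{-2}\leq\frac{3k-2}{k^2}+2\sum_{s>k}\frac1{s^2}\leq\frac5k .
\]
Finally, $\rho$ is a minimum of $1$-Lipschitz functions.
\end{pf}

\section{Asymptotic partial exchangeability in total variation}\label{sec:upper}

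The information gained at time $m$, and the information still to be gained after time $n$, are measured by
\[
\gamma_m=\sum_{i=1}^p\E\,D(Q_{m,i}\|Q_{m-1,i}),\qquad
e_n=\sum_{i=1}^p\E\,D(\alpha_i\|Q_{n,i}).
\]
These quantities involve one column at a time. The next lemma shows that they control all the dependence in a window, including the dependence across columns.

\begin{lemma}\label{lem:entropy}
For a sequentially $\G$-c.i.d. array, $e_n=\sum_{m>n}\gamma_m$ and $e_0\leq\sum_iH(\nu_i)$. For every window $W$,
\begin{equation}\label{eq:key}
2\Delta(W)^2\leq\E\,D(P_W\|\Pi_W)\leq|W|\sum_{m\in W}\gamma_m .
\end{equation}
\end{lemma}

\begin{pf}
For $\sigma$-fields $\mathcal A\subset\mathcal B$, let
$J_i(\mathcal A,\mathcal B)=\E\,D(\E[\alpha_i\mid\mathcal B]\,\|\,\E[\alpha_i\mid\mathcal A])\geq0$.
If $\X$ is finite, this equals $\E H(\E[\alpha_i\mid\mathcal A])-\E H(\E[\alpha_i\mid\mathcal B])$. Telescoping, martingale convergence and concavity of $H$ then give, for $\mathcal A\subset\mathcal B\subset\mathcal C$,
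\[
J_i(\mathcal A,\mathcal C)=J_i(\mathcal A,\mathcal B)+J_i(\mathcal B,\mathcal C),\qquad
J_i(\G_n,\G_\infty)=\sum_{m>n}J_i(\G_{m-1},\G_m)\leq H(\nu_i).
\]
These relations extend to any Polish $\X$ by monotone convergence along finite partitions. This proves the first two claims.

Let $W=\{n+1,\dots,n+k\}$ and read $\mathbf X_W$ row by row. Let $\mathcal H_{m,i}$ be generated by $\G_n$ and the entries of $\mathbf X_W$ that precede $X_{m,i}$. Then $\mathcal H_{m,i}\subset\G_{m-1,i}\subset\G_{n+k}$. By \eqref{eq:direct}, the conditional law of $X_{m,i}$ given $\mathcal H_{m,i}$ is $\E[\alpha_i\mid\mathcal H_{m,i}]$. The chain rule yields
\[
\E\,D(P_W\|\Pi_W)=\sum_{m\in W}\sum_iJ_i(\G_n,\mathcal H_{m,i})
\leq k\sum_iJ_i(\G_n,\G_{n+k})=k\sum_{m\in W}\gamma_m .
\]
The first inequality in \eqref{eq:key} follows from those of Pinsker and Jensen.
\end{pf}

In particular, $e_0\leq p\log q$ when $\X$ has $q$ points. The condition $e_0<\infty$ also covers continuous models. It holds if $\E D(\alpha_i\|\lambda_i)<\infty$ for some fixed probability measures $\lambda_i$, because $\E D(\alpha_i\|\lambda_i)=\E D(\alpha_i\|Q_{0,i})+\E D(Q_{0,i}\|\lambda_i)$.

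\begin{thm}\label{th:upper}
Let $[X_{n,i}]$ be sequentially $\G$-c.i.d., with $e_0<\infty$. Then $e_n\downarrow0$, and the following hold.
\begin{itemize}
\item[(i)] For every window $W=\{n+1,\dots,n+k\}$,
\[
\E\|P_W-\alpha_1^k\times\dots\times\alpha_p^k\|\leq\sqrt{2ke_n}.
\]
\item[(ii)] For every $\eps>0$,
\[
\cp\{W:\Delta(W)\geq\eps\}\leq\frac{5e_0}{2\eps^2}.
\]
\item[(iii)] For every nondecreasing sequence $(k_n)_{n\geq0}$ of positive integers, the windows $W_n=\{n+1,\dots,n+k_n\}$ satisfy
\[
\sum_{n\geq0}\frac{\E\,D(P_{W_n}\|\Pi_{W_n})}{k_n^2}\leq e_0 .
\]
\end{itemize}
\end{thm}

\begin{pf}
By Lemma \ref{lem:entropy}, $e_n\downarrow0$ and $\Delta(W)\leq\sqrt{ke_n/2}$. Furthermore, $\E D(\alpha_1^k\times\dots\times\alpha_p^k\|\Pi_W)=ke_n$. Pinsker's inequality and the triangle inequality give (i).

If $\Delta(W)\geq\eps$, then $2\eps^2/|W|\leq\sum_{m\in W}\gamma_m$ by \eqref{eq:key}. Summing over the disjoint windows of Lemma \ref{lem:cover} and using \eqref{eq:cover}, we obtain (ii).

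By \eqref{eq:key}, the series in (iii) is at most $\sum_m\gamma_m\sum_{n:\,m\in W_n}1/k_n$. Fix $m$, and let $n_0$ be the least $n$ with $m\in W_n$. The inner sum has at most $m-n_0\leq k_{n_0}$ terms, each at most $1/k_{n_0}$. This proves (iii).
\end{pf}

Theorem \ref{th:upper} is informative even when $e_0=\infty$. If $\phi$ is a Borel map with $q$ values, the array $[\phi(X_{n,i})]$ is sequentially $\G$-c.i.d., with directing measures $\alpha_i\circ\phi^{-1}$ and with $e_0\leq p\log q$. By (i), for fixed $k$ and $n\to\infty$, the law of $\mathbf X_W$ converges to $\E[\alpha_1^k\times\dots\times\alpha_p^k]$ on every Borel rectangle, hence weakly. Thus Theorem 4.3 of \citet{FPS} follows in full generality, and under a weaker hypothesis.

\begin{exa}\label{ex:urn}\rm
{\bf [Interacting randomly reinforced processes]}.
Let $\X$ have $q$ points. As in Example 3.8 of \citet{FPS}, consider a partially $\G$-c.i.d. array with
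\[
Q_{m,i}=(1-A_{m,i})Q_{m-1,i}+A_{m,i}\delta_{X_{m,i}},
\]
where $A_{m,i}\in[0,1]$ is conditionally independent of $X_{m,i}$ given $\G_{m-1}$. Bounding relative entropy by the $\chi^2$-divergence, we get
\begin{equation}\label{eq:urn}
\gamma_m\leq\sum_i\E\left[A_{m,i}^2\left(\frac1{Q_{m-1,i}\{X_{m,i}\}}-1\right)\right]\leq(q-1)\sum_i\E[A_{m,i}^2].
\end{equation}
Suppose that $\E[A_{m,i}^2]=O(m^{-2})$, as happens when the reinforcement weights are bounded away from $0$ and $\infty$. Then \eqref{eq:key} gives $\Delta(\{n+1,\dots,n+k\})=O(k/n)$. In this case all windows of length $o(n)$ are approximately partially exchangeable.
\end{exa}

\section{Optimality of the capacity bound}\label{sec:lower}

We now prove a converse of Theorem \ref{th:upper}(ii). The basic construction is a two-color urn that is reinforced only at even times. Let $a_m\in[0,1/2]$ be constants, with $a_m=0$ for odd $m$ and $\sum a_m^2\leq1/2$. Define signs $Y_m\in\{-1,1\}$ by
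\begin{equation}\label{eq:Y}
\E[Y_m\mid Y_1,\dots,Y_{m-1}]=\theta_{m-1},\qquad\theta_0=0,\qquad\theta_m=(1-a_m)\theta_{m-1}+a_mY_m .
\end{equation}
Since $(\theta_m)$ is a martingale, $(Y_m)$ is c.i.d. Even draws influence the future and odd draws do not. The next lemma detects this asymmetry with a bounded statistic.

\begin{lemma}\label{lem:urn}
There is a universal constant $c_1\in(0,1]$ with the following property. Let $0<\lambda\leq1$, and let $V$ be a window of length $4l-1$, $l\geq1$, such that $\lambda/(7l)\leq a_m\leq\lambda/(2l)$ for all even $m\in V$. Then there are a permutation $\pi$ of $V$ and a function $g:\{-1,1\}^V\to[-1,1]$ that changes sign under $\pi$ and satisfies $\E[g(Y_V)]\geq c_1\lambda$.
\end{lemma}

\begin{pf}
Split $V=\{n+1,\dots,n+4l-1\}$ into consecutive intervals $V_1,V_2,V_3$ of lengths $l-1$, $2l$ and $l$. Let
\[
U=\sum_{m\in V_2}(-1)^mY_m,\qquad S=\sum_{m\in V_3}Y_m-\sum_{m\in V_1}Y_m,\qquad F=\frac{US}{l}.
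\]
Divide $V_2$ into $l$ consecutive pairs, and let $\pi$ swap the two elements of each pair. Then $F$ changes sign under $\pi$.

The variables $\eta_m=Y_m-\theta_{m-1}$ are martingale differences with $|\eta_m|\leq2$ and $\theta_m-\theta_{m-1}=a_m\eta_m$. They satisfy $\E\eta_m^2=1-\E\theta_{m-1}^2\geq1-\sum_ta_t^2\geq1/2$. Since $Y_{m+1}-Y_m=\eta_{m+1}-(1-a_m)\eta_m$, we can write $U=\sum_{m\in V_2}u_m\eta_m$, with constants $|u_m|\leq1$ and with $u_m\geq1/2$ for even $m$. Similarly, $S=\theta_n+\sum_{m\in V}s_m\eta_m$, where
\[
s_m=\mathbf 1_{V_3}(m)-\mathbf 1_{V_1}(m)+a_m\big(\#\{t\in V_3:t>m\}-\#\{t\in V_1:t>m\}\big).
\]
Thus $|s_m|\leq3/2$ on $V$, and $s_m=la_m$ on $V_2$. By orthogonality,
\[
\E F=\sum_{m\in V_2}u_ma_m\,\E\eta_m^2\geq l\cdot\frac12\cdot\frac{\lambda}{7l}\cdot\frac12=\frac{\lambda}{28}.
\]
By the Azuma--Hoeffding inequality, $\E U^8$ and $\E S^8$ are at most a universal multiple of $l^4$. Hence $\E F^4\leq C^2$ for a universal $C\geq1$.

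It remains to truncate $F$ at a level that does not depend on $\lambda$. For this we use the upper bound of Section \ref{sec:upper}. Let $\mu$ be the mass function of $Y_V$, let $\mu'$ be its image under $\pi$, and let $\bar\mu=\E[\Pi_V]$. The squared Hellinger distance is bounded by the relative entropy. So convexity, \eqref{eq:key} and \eqref{eq:urn} give
\[
\|\sqrt\mu-\sqrt{\bar\mu}\|_2^2\leq D(\mu\|\bar\mu)\leq|V|\sum_{m\in V}a_m^2\leq4l\cdot2l\cdot\frac{\lambda^2}{4l^2}=2\lambda^2 .
\]
As $\bar\mu$ is invariant under $\pi$, it follows that $\|\sqrt\mu-\sqrt{\mu'}\|_2\leq3\lambda$. The function $G=F\mathbf 1_{\{|F|>K\}}$ changes sign under $\pi$. By the Cauchy--Schwarz inequality,
\[
|\E G|=\frac12\left|\sum G\,(\sqrt\mu-\sqrt{\mu'})(\sqrt\mu+\sqrt{\mu'})\right|
\leq3\lambda\sqrt{\E G^2}\leq\frac{3C\lambda}{K}.
\]
Take $K=168C$ and $g=(F-G)/K$. Then $|g|\leq1$ and $\E g\geq\lambda/(56K)$.
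\end{pf}

\begin{thm}\label{th:lower}
There is a universal constant $c>0$ such that the following holds. Let $p\geq1$, $q\geq2$ and $0<\eps\leq c$, and let $\W$ be any family of windows of length at least $3$ with
\[
\cp(\W)\leq\frac{c\,p\log q}{\eps^2}.
\]
Then there is a partially c.i.d. array with $p$ columns and $q$ states such that $d(W)\geq\eps$ for every $W\in\W$.
\end{thm}

\begin{pf}
We may assume that $\W\neq\emptyset$. Let $\rho\geq3$ be given by Lemma \ref{lem:cover}, and set
\[
c=\frac{c_1^2}{1280},\qquad\beta=\lfloor\log_2q\rfloor,\qquad r=p\beta\geq\frac{p\log q}2,\qquad\lambda=\frac{8\eps}{c_1\sqrt r}\leq1 .
\]
Let $a_m=\lambda/\rho(m)$ for even $m$, and $a_m=0$ for odd $m$. By \eqref{eq:cover}, $\sum a_m^2\leq5\lambda^2\cp(\W)\leq640c/c_1^2=1/2$.

Take $r$ independent copies of the sequence \eqref{eq:Y}, and assign $\beta$ of them to each column. The entries belong to $\{-1,1\}^\beta$, which we identify with a subset of the state space. Condition on the first $n$ rows and on the entries $X_{n+1,j}$, $j\neq i$. For every $m>n$, the coordinates of $X_{m,i}$ are then independent, and their means are the corresponding copies of $\theta_n$. Therefore the array is partially c.i.d.

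Fix $W\in\W$ and a central point $m_0$ of $W$. Choose $l\geq1$ with $4l-1\leq\rho(m_0)\leq4l+2$. Since $\rho(m_0)\leq|W|$, the window $V=\{m:|m-m_0|\leq2l-1\}$ is contained in $W$. The Lipschitz property gives $2l\leq\rho\leq7l$ on $V$, so Lemma \ref{lem:urn} applies. Multiplying $g$ by a constant in $(0,1]$, we may assume that $\E g=c_1\lambda=8\eps/\sqrt r$.

Let $g_1,\dots,g_r$ be the values of $g$ on the $r$ copies, and define
\[
f=\operatorname{Im}\prod_{s=1}^r\left(1+\frac{\mathrm i\,g_s}{\sqrt r}\right),
\]
with $f=0$ on configurations that contain an unused state. Then $|f|\leq(1+1/r)^{r/2}<2$. Moreover, $f$ changes sign when the rows are permuted by $\pi$, so it has mean zero under any law invariant under row permutations. On the other hand, by independence and since $8\eps\leq1$,
\[
\E f=\operatorname{Im}\left(1+\frac{8\mathrm i\eps}{r}\right)^r\geq\sin\left(r\arctan\frac{8\eps}r\right)\geq\frac2\pi\cdot\frac\pi4\cdot8\eps=4\eps .
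\]
The means of $f$ under two laws differ by at most four times their total variation distance. Hence $d(W)\geq\eps$.
\end{pf}

The restriction on the length cannot be removed, since two identically distributed binary variables are exchangeable. For windows of a given length we obtain the optimal rate.

\begin{cor}\label{cor:minimax}
For all $p\geq1$, $q\geq2$, $k\geq3$ and $N\geq1$,
\[
c\min\left\{1,k\sqrt{\frac{p\log q}N}\right\}\leq\sup\frac1N\sum_{n=0}^{N-1}d(\{n+1,\dots,n+k\})\leq\min\left\{1,k\sqrt{\frac{p\log q}{2N}}\right\},
\]
where the supremum is over partially c.i.d. arrays with $p$ columns and $q$ states. The same holds with $\Delta$ in place of $d$.
\end{cor}

\begin{pf}
The upper bound follows from Theorem \ref{th:upper}(iii), \eqref{eq:key} and the Cauchy--Schwarz inequality. The $N$ windows have capacity $(N+k-1)/k^2\leq c^{-1}\max\{p\log q,N/k^2\}$. So Theorem \ref{th:lower} applies, with $\eps$ equal to the left-hand side.
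\end{pf}

Next we show that finite capacity allows the distance to approach its largest value. Here and in the Appendix we use Proposition 2.3 of \citet{FPS}: if $(F_m)$ is a martingale of random probability measures and, given $(F_m)$, the $X_m$ are independent with laws $F_m$, then $(X_m)$ is c.i.d. It is enough to construct one column, because adding independent i.i.d. columns gives a partially c.i.d. array and does not decrease $d$.

\begin{lemma}\label{lem:test}
Let $p=1$, let $B,B'$ be disjoint sets of $b$ times in a window $W$, and let $A\subset\X$ be a Borel set. Suppose that, given random variables $x$ and $x'$, the events $\{X_m\in A\}$, $m\in B\cup B'$, are independent, with probability $x$ on $B$ and $x'$ on $B'$. Then, for every $K>0$,
\[
d(W)\geq\bP\big[|\sqrt{bx}-\sqrt{bx'}|\geq K\big]-20/K^2 .
\]
\end{lemma}

\begin{pf}
Let $R$ and $R'$ count the visits to $A$ during $B$ and $B'$, and let $T=\sqrt R-\sqrt{R'}$. Under an exchangeable law, given $R+R'=s>0$, the count $R$ is hypergeometric, with mean $s/2$ and variance at most $s/4$. Since $T^2\leq(R-R')^2/s$, the mean of $T^2$ is at most $1$. So $\{|T|\geq K/2\}$ has probability at most $4/K^2$ under such a law.

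Under the true law, $\E(\sqrt R-\sqrt{bx})^2\leq1$, because $(\sqrt R-\sqrt{bx})^2\leq(R-bx)^2/(bx)$ when $x>0$. The same holds for $R'$. Hence $T$ differs from $\sqrt{bx}-\sqrt{bx'}$ by more than $K/2$ with probability at most $16/K^2$.
\end{pf}

\begin{thm}\label{th:dich}
Let $\W$ be an infinite family of windows.
\begin{itemize}
\item[(i)] If $\cp(\W)=\infty$, then $\liminf_{W\in\W}\Delta(W)=0$ for every sequentially c.i.d. array with $e_0<\infty$.
\item[(ii)] If $\cp(\W)<\infty$, then $\lim_{W\in\W}d(W)=1$ for some binary c.i.d. sequence.
\end{itemize}
The limits are taken along any enumeration of $\W$.
\end{thm}

\begin{pf}
Part (i) follows from Theorem \ref{th:upper}(ii), since a finite family has finite capacity.

For (ii), take $\rho$ from Lemma \ref{lem:cover}. Partition the positive integers into consecutive blocks $B_j$, where the block starting at $t_j$ has length $b_j=\lceil\rho(t_j)/10\rceil$. On $B_j$ we have $9(b_j-1)\leq\rho\leq11b_j$. In particular, $\sum_j1/b_j\leq121\sum_m\rho(m)^{-2}<\infty$. We can therefore choose $a_j\in(0,1/2]$ with
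\[
\sum_ja_j^2<\infty,\qquad a_j^2\min\{b_j,b_{j+1}\}\to\infty .
\]
Let $x_1=1/2$ and $x_{j+1}=x_j+a_jx_j(1-x_j)\zeta_j$, where the $\zeta_j$ are independent fair signs. Given $(x_j)$, let the $X_m$ be independent Bernoulli variables with mean $x_j$ on $B_j$. This sequence is c.i.d.

Both $2x_j$ and $2(1-x_j)$ are products of factors $1+z_t$, where the $z_t$ are martingale differences with $|z_t|\leq a_t$. The series $\sum z_t$ and $\sum z_t^2$ converge a.s., so both products have positive limits. It follows that $\min\{b_j,b_{j+1}\}(\sqrt{x_{j+1}}-\sqrt{x_j})^2\to\infty$ a.s. By Lemma \ref{lem:test}, $d(B_j\cup B_{j+1})\to1$.

Finite capacity implies that $\W$ has finitely many windows of each length. Thus $|W|\to\infty$ along $\W$. If $B_j$ contains a central point of $W$, then $b_j\leq|W|/9+1$. Since $\rho(t_{j+1})\leq|W|+b_j$, we also have $b_{j+1}\leq|W|/9+2$. So $B_j\cup B_{j+1}\subset W$ for large $|W|$, and $j\to\infty$ with $|W|$.
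\end{pf}

\section{Windows of growing length}\label{sec:grow}

In this section $(k_n)_{n\geq0}$ is a nondecreasing sequence of positive integers, and $W_n=\{n+1,\dots,n+k_n\}$.

\begin{thm}\label{th:grow}
Fix $p\geq1$ and $q\geq2$, and consider the partially c.i.d. arrays with $p$ columns and $q$ states.
\begin{itemize}
\item[(i)] $\limsup_n\Delta(W_n)=0$ for all of them if and only if $(k_n)$ is bounded.
\item[(ii)] $\limsup_NN^{-1}\sum_{n<N}\Delta(W_n)=0$ for all of them if and only if $k_n=O(\sqrt n)$.
\item[(iii)] $\liminf_n\Delta(W_n)=0$ for all of them if and only if $\sum_nk_n^{-2}=\infty$.
\end{itemize}
If one of the conditions fails, the corresponding limit equals $1$ for some array, even with $d$ in place of $\Delta$. The conditions are sufficient for every sequentially c.i.d. array with $e_0<\infty$, and in case (ii) one also has
\[
\frac1N\sum_{n<N}\|P_{W_n}-\Pi_{W_n}\|\to0\qquad\bP\mbox{-a.s.}
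\]
\end{thm}

\begin{pf}
Sufficiency in (i) and (iii) follows at once from Theorem \ref{th:upper}(iii) and \eqref{eq:key}. If $k_n=O(\sqrt n)$, the same theorem gives $\sum_nD(P_{W_n}\|\Pi_{W_n})/(n+1)<\infty$ a.s. Kronecker's lemma and Pinsker's inequality yield the almost sure statement, and bounded convergence yields sufficiency in (ii).

For necessity we apply Theorem \ref{th:dich}(ii) to three families.

(i) If $(k_n)$ is unbounded, choose $n_s$ with $\sum_s1/k_{n_s}<\infty$. The windows $W_{n_s}$ have finite capacity.

(ii) If $k_n/\sqrt n$ is unbounded, choose increasing $N_s$ with $k_{N_s}^2\geq s^4N_s$. Take the windows $\{n+1,\dots,n+k_{N_s}\}\subset W_n$, for $N_s\leq n<sN_s$ and $s\geq2$. Their capacity is at most $\sum_s(sN_s+k_{N_s})/k_{N_s}^2<\infty$. For the resulting array, the average of $d(W_n)$ over $n<sN_s$ tends to $1$.

(iii) Suppose that $\sum k_n^{-2}<\infty$. For $s\geq0$, the indices $n$ with $2^s\leq k_n<2^{s+1}$ form an interval, say of length $L_s$. Their windows cover at most $L_s+2^{s+1}$ times. Hence
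\[
\cp\{W_n:n\geq0\}\leq\sum_s(L_s+2^{s+1})4^{-s}\leq4\sum_nk_n^{-2}+4<\infty .
\]
\end{pf}

It is natural to ask whether the threshold $\sqrt n$ persists beyond martingales. For a single sequence with predictive distributions $Q_n=\bP[X_{n+1}\in\cdot\mid X_{1:n}]$, let
\[
\xi_n=\big\|\E[Q_{n+1}\mid X_{1:n}]-Q_n\big\| .
\]
We call the sequence \emph{almost c.i.d.} if $\sum\xi_n<\infty$ a.s. \citet[Theorem 2]{BC26} prove asymptotic exchangeability under this condition. The range of the approximation turns out to be strictly shorter than for c.i.d. sequences. The proof is given in the Appendix.

\begin{thm}\label{th:acid}
Fix $q\geq2$. Then $N^{-1}\sum_{n<N}d(W_n)\to0$ for every almost c.i.d. sequence with $q$ states if and only if $k_n=O(\sqrt{n/\log n})$.
\end{thm}

\section{General state spaces}\label{sec:general}

No entropy assumption is needed if the observations may be perturbed slightly, uniformly over the window. Every Polish space has a compatible totally bounded metric $\varrho$. Define
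\[
d_\varrho(W)=\inf\E\Big[\max_{m\in W,\;i\leq p}\varrho(X_{m,i},Z_{m,i})\Big],
\]
where the infimum is over all infinite partially exchangeable arrays $[Z_{m,i}]$ and all couplings.

\begin{cor}\label{cor:polish}
For every sequentially c.i.d. array and every $\eps>0$, the family $\{W:d_\varrho(W)\geq\eps\}$ has finite capacity. If $k_n=O(\sqrt n)$ is nondecreasing, then $N^{-1}\sum_{n<N}d_\varrho(W_n)\to0$.
\end{cor}

\begin{pf}
Given $\eta>0$, take a Borel map $\phi:\X\to\X$ with finite range and $\varrho(x,\phi(x))\leq\eta$ for all $x$. Let $\Delta_\phi$ refer to the array $[\phi(X_{n,i})]$. A maximal coupling gives $d_\varrho(W)\leq\eta+\operatorname{diam}(\X)\Delta_\phi(W)$. As $\eta$ is arbitrary, Theorems \ref{th:upper}(ii) and \ref{th:grow}(ii) give the claims.
\end{pf}

In total variation an assumption is needed. The next theorem, proved in the Appendix, identifies it exactly in terms of the marginal laws.

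\begin{thm}\label{th:marginal}
Let $\nu_1,\dots,\nu_p$ be probability measures on $\X$, and let $k_n=\lceil\sqrt{n+1}\,\rceil$. If every $H(\nu_i)$ is finite, then $N^{-1}\sum_{n<N}\Delta(W_n)\to0$ for all sequentially c.i.d. arrays with these marginal laws. Otherwise, some partially c.i.d. array with these marginal laws satisfies $\limsup_NN^{-1}\sum_{n<N}d(W_n)=1$.
\end{thm}

Without any assumption, even a single row need not converge on every Borel set.

\begin{exa}\rm
{\bf [Two Gaussian sequences with a common state]}.
This is a two-column version of Example 3 in \citet{BPR13}. Let $B$ be a Brownian motion, $t_n=1-2^{-n}$, and
\[
X_{n,i}=B(t_n)+2^{-n/2}Z_{n,i},\qquad i=1,2,
\]
where the $Z_{n,i}$ are standard Gaussian and independent of each other and of $B$. Let $\G_n$ be generated by the first $n$ rows and by $(B(t):t\leq t_{n+1})$. Given $\G_n$ and $X_{n+1,j}$, $j\neq i$, each $X_{m,i}$ with $m>n$ has law $\mathrm N(B(t_{n+1}),2^{-n-1})$. So the array is partially $\G$-c.i.d., with $\alpha_1=\alpha_2=\delta_{B(1)}$. The diagonal of $\mathbb R^2$ has mass $1$ under $\alpha_1\times\alpha_2$, although $X_{n,1}\neq X_{n,2}$ a.s. for every $n$.

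Consequently, Proposition 4.2 and Theorem 5.2 in the arXiv version of \citet{FPS} fail, as stated, for the indicator of the diagonal. Neither is used here. Their Theorem 4.3 is unaffected, as Section \ref{sec:upper} shows.
\end{exa}

\section{Appendix.}

\begin{pf}[Proof of Theorem \ref{th:acid}]
\emph{Sufficiency.} Let $\tau$ be the first $n$ with $\xi_0+\dots+\xi_n>K$. Replacing the predictive rule $Q_n$ by $Q_{n\wedge\tau}$ changes the law of the sequence by at most $\bP[\tau<\infty]$ in total variation, and this tends to $0$ as $K\to\infty$. We may therefore assume that $\sum\xi_n\leq K$. Each $Q_n\{x\}$ is then the sum of a bounded martingale and the partial sums of an absolutely convergent series. So $Q_n$ converges a.s., and $h_n=\E H(Q_n)$ converges.

Fix $N\geq2$, let $k=k_{2N}$, and put $\tilde Q_n\{x\}=(1-1/N)Q_n\{x\}+1/(qN)$. The function $x\mapsto-\log\tilde Q_n\{x\}$ is determined by $X_{1:n}$ and takes values in $[0,\log(qN)]$. Its $Q_n$-integral is at most $H(Q_n)+2/N$. Hence, for $j\geq0$,
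\[
\E\,D(Q_{n+j}\|\tilde Q_n)\leq h_n-h_{n+j}+\frac2N+\log(qN)\sum_{m=n}^{n+j-1}\E\xi_m .
\]
The law $\E[\tilde Q_n^k]$ is exchangeable. For $n<2N$, Pinsker's inequality, convexity and the chain rule give $2d(W_n)^2\leq\sum_{j<k}\E D(Q_{n+j}\|\tilde Q_n)$. Summing over $n$ and telescoping, we find
\[
\frac2N\sum_{n=N}^{2N-1}d(W_n)^2\leq\frac{k^2}N\left(\sup_{m,m'\geq N}|h_m-h_{m'}|+\log(qN)\sum_{m\geq N}\E\xi_m\right)+\frac{2k}N .
\]
If $k^2=O(N/\log N)$, the right-hand side tends to $0$. A dyadic decomposition of the time interval gives the claim.

\emph{Necessity.} Suppose that $k_n^2\log n/n$ is unbounded. We construct a binary sequence in stages $K=1,2,\dots$. At stage $K$, choose $N$ beyond the previous stages and such that $k_N\geq3b$, where $b=\lceil K^3\sqrt{N/\log N}\,\rceil$. Put
\[
L=\lfloor b^{1/4}\rfloor,\qquad Z=2\sum_{u=1}^{L-1}\frac1{2u+1}.
\]
For fixed $K$, we have $Z\sim\frac18\log N$ as $N\to\infty$. Taking $N$ large, we may assume that $Z\geq\frac1{10}\log N$, $4b\leq N$ and $K^2L^2/b\leq K^{-4}$.

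Place $\lfloor2N/b\rfloor$ consecutive blocks of length $b$ after time $N$. Let $(u_j)$ be the stationary nearest-neighbor walk on $\{1,\dots,L\}$ with conductance $1/(2u+1)$ on the edge $\{u,u+1\}$. The walks of different stages are independent. Set $x_m=K^2u_j^2/b$ on the $j$-th block, and $x_m=0$ outside the blocks of all stages. Given $(x_m)$, let the $X_m$ be independent Bernoulli variables with means $x_m$. By Jensen's inequality,
\[
\E\xi_n\leq\E\big|\E[x_{n+2}-x_{n+1}\mid x_{1:n+1}]\big| .
\]
From an interior state $u$, the walk moves to $u\pm1$ with probability $(2u\mp1)/(4u)$, so $u_j^2$ has no drift there. The endpoints have stationary probabilities $1/(3Z)$ and $1/((2L-1)Z)$. At these points the drift of $u_j^2$ has modulus $3$ and $2L-1$, respectively. Including the entrance and the exit, stage $K$ contributes to $\sum\E\xi_n$ at most
\[
\frac{2N}b\cdot\frac{2K^2}{bZ}+2K^{-4}\leq42K^{-4}.
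\]
Thus the sequence is almost c.i.d.

For $N\leq n<2N$, the window $W_n$ contains two consecutive blocks, on which the values of $\sqrt{bx_m}$ differ by exactly $K$. Lemma \ref{lem:test} gives $d(W_n)\geq1-20/K^2$. The upper limit of the averages of $d(W_n)$ is therefore at least $1/2$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:marginal}]
The first claim follows from Lemma \ref{lem:entropy} and Theorem \ref{th:grow}. For the second, it suffices to construct one column with a given marginal law $\nu$ such that $H(\nu)=\infty$.

We first find disjoint Borel sets $E_s$, measures $\mu_s\leq\nu$ carried by $E_s$, and Borel maps $\chi_s:E_s\to\{-1,1\}^{r_s}$ with three properties: the mass $v_s$ of $\mu_s$ satisfies $v_s\geq\nu(E_s)/2>0$; the map $\chi_s$ is uniformly distributed under $\mu_s/v_s$; and $\sum_sv_sr_s=\infty$.
\begin{itemize}
\item If $\nu$ has a nonatomic part of mass $a>0$, take sets $E_s$ free of atoms, with $\nu(E_s)=a2^{-s}$. Let $\mu_s$ be the restriction of $\nu$ to $E_s$, and let $r_s=2^s$.
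\item If $\nu$ is discrete, let $n_s$ be the number of atoms with mass in $(2^{-s},2^{1-s}]$. When $n_s\geq2$, let $r_s=\lfloor\log_2n_s\rfloor$, let $E_s$ consist of $2^{r_s}$ of these atoms, and give each of them $\mu_s$-mass $2^{-s}$. Infinite entropy implies that $\sum sn_s2^{-s}=\infty$. The terms with $n_s<2^{s/2}$ have a finite sum. For the others, $v_sr_s\geq sn_s2^{-s}/8$.
\end{itemize}
Enumerate the coordinates of all the maps $\chi_s$ as $f_1,f_2,\dots$, extended by zero to $\X$. If $f_u$ is a coordinate of $\chi_s$, write $s(u)=s$ and $w_u=v_s$. Then $\sum w_u=\infty$. For $\theta\in[-1,1]^{\mathbb N}$, define
\[
\nu_\theta=\nu+\sum_s\Big(\prod_{u:\,s(u)=s}(1+\theta_uf_u)-1\Big)\mu_s .
\]
This is a probability measure. It is affine in each $\theta_u$, equals $\nu$ at $\theta=0$, and satisfies
\begin{equation}\label{eq:bit}
\nu_\theta\{f_u=1\}=\nu\{f_u=1\}+w_u\theta_u/2\leq\nu(E_{s(u)})\leq2w_u .
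\end{equation}
We let $\theta$ evolve as a martingale started at $0$, one coordinate at a time. Given its path, the observations are independent, each with the current law $\nu_\theta$. The resulting sequence is c.i.d. with marginal law $\nu$.

The evolution proceeds in stages $K=1,2,\dots$. Suppose that stage $K$ starts after time $T$. Choose a finite set $\mathcal U$ of unused indices with $\sum_{u\in\mathcal U}w_u\geq2K^4$. Then choose an integer $b>T$ so large that, for all $u\in\mathcal U$,
\[
L_u:=\lfloor w_ub/K^3\rfloor\geq K,\qquad\sigma_u:=6K/\sqrt{w_ub}\leq1/2 .
\]
To each $u\in\mathcal U$ in turn, allot $L_u$ consecutive blocks of length $b$. Between two of these blocks, $\theta_u$ takes an independent fair step $\pm\sigma_u$, unless $|\theta_u|>1/2$, in which case it stops. No other changes occur.

By Kolmogorov's inequality, $\theta_u$ stops with probability at most $4L_u\sigma_u^2\leq144/K$. By \eqref{eq:bit}, a step changes $\sqrt{b\,\nu_\theta\{f_u=1\}}$ by at least
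\[
\sqrt b\;\frac{w_u\sigma_u/2}{2\sqrt{2w_u}}\geq K .
\]
Lemma \ref{lem:test} shows that $d(W)\geq1-164/K$ whenever $W$ contains two consecutive blocks allotted to the same $u$.

The stage ends at a time $N\geq b\sum_{u\in\mathcal U}L_u\geq Kb^2$. For $9b^2\leq n<N$ we have $k_n\geq3b$. So $W_n$ contains two such blocks, except possibly when $n+1$ lies in one of the last two blocks allotted to some $u$. As $L_u\geq K$, there are at most $2N/K$ such exceptions. There are also at most $9N/K$ indices $n<9b^2$. Therefore
\[
\frac1N\sum_{n<N}d(W_n)\geq1-\frac{175}K,
\]
and the right-hand side tends to $1$ as $K\to\infty$.
\end{pf}

\end{document}
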